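\documentclass[12pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\G}{\Gamma}
\newcommand{\calP}{\mathcal P}
\newcommand{\F}{\mathbb F}
\newcommand{\tM}{\widetilde M}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Cubes and the smallest chiral polytopes of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cunningham proved that a chiral polytope of rank $n\geq 8$ cannot have fewer than
$48(n-2)(n-2)!$ flags. We raise this bound by an exponential factor. For all sufficiently
large $n$, a chiral $n$-polytope has at least $2^\nu\nu!$ flags, where
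$\nu=2\lfloor n/2\rfloor$. We then construct chiral polytopes that attain the new bound when
$4$ divides $n$, and that come within a constant factor of it in every other rank.
\end{abstract}

\section{Introduction}

An \emph{abstract polytope} is a partially ordered set modeled on the face-lattice of a convex
polytope, and the usual measure of its size is its number of flags. It is \emph{regular} if
all of its flags are equivalent under automorphisms. Regular polytopes can be quite small.
Conder \cite{conder} showed that in rank $n\geq 9$, the minimum among non-degenerate ones is
$2\cdot4^{n-1}$ flags.

\emph{Chiral polytopes}, which have every combinatorial rotation but no reflection, are harder
to find. Pellicer \cite{pel10} gave the first finite examples in all ranks $n\geq3$. More
recently, Conder, Hubard and O'Reilly-Regueiro \cite{cho} found examples of large rank with
alternating or symmetric automorphism groups. Problem 35 of \cite{pel12} asks for the least
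number $f(n)$ of flags of a chiral $n$-polytope. For $n=3,4,5,6$, the answers are $40$, $240$,
$1440$ and $18432$ (see \cite{cz} and \cite[Sec.~5.1]{cun}). In high rank, the best lower
bound we know of is Cunningham's \cite[Thm.~5.5]{cun}:
\[ f(n)\geq 48(n-2)(n-2)! \qquad (n\geq 8). \]

Here we determine the order of magnitude of $f(n)$. Let $\nu=2\lfloor n/2\rfloor$. In
Theorem~\ref{main}, we prove that for all sufficiently large $n$,
\[ f(n)\geq 2^\nu\nu!, \]
which is the number of flags of the $\nu$-cube. Theorem~\ref{exact} shows that equality then
holds whenever $4$ divides $n$, and Theorem~\ref{all-ranks} shows that $f(n)\leq C\,2^\nu\nu!$
for all $n\geq4$, with $C$ an absolute constant. The values of $f(4)$ and $f(6)$ show that the
lower bound needs some restriction on $n$. We have not computed a threshold, so we do not
improve Cunningham's bound in small ranks. The lower bound uses the classification of finite
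simple groups.

We start from Cunningham's discovery that a chiral polytope has large non-flat regular
sections. In Section~\ref{actions}, we adapt his count of the vertices of a non-flat polytope
to permutation groups. In Section~\ref{restrictions}, we show that the group of a small chiral
polytope has an alternating composition factor of degree close to $n$, and that chirality
forces a further factor of order about $2^n$. Section~\ref{small} contains the lower bound and
the constructions.

\section{Background}

\subsection{Regular and chiral polytopes}

We refer to \cite{arp,sw} for the basic theory. Our polytopes are finite, groups act on the
right, and $[x,y]=x^{-1}x^y$.

An \emph{sggi} is a group $\G=\langle\rho_0,\ldots,\rho_{n-1}\rangle$ in which $\rho_i^2=1$,
and $\rho_i$ commutes with $\rho_j$ when $|i-j|\geq2$. We allow $\rho_i=1$. For an interval $I$
of indices, let $\G_I=\langle\rho_i\mid i\in I\rangle$. The groups of regular polytopes are the
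\emph{string C-groups}. By \cite[Prop.~2E16]{arp}, an sggi with nontrivial generators is a
string C-group if $\G_{[1,n-1]}$ is one and
\begin{equation}\label{cgroup}
\G_{[0,j]}\cap\G_{[1,n-1]}=\G_{[1,j]}\qquad(0\leq j\leq n-2).
\end{equation}
Condition \eqref{cgroup} holds if $\rho_0$ can be \emph{retracted}, meaning that some
endomorphism kills $\rho_0$ and fixes the other generators. This is the flat amalgamation
property of \cite[Sec.~4E]{arp}.

Let $W$ be the sggi with no further relations, and let $W^+$ be its subgroup of even words. The
automorphism group of a chiral $n$-polytope $\calP$ has the form $G=W^+/K$, where $K$ is normal
in $W^+$ but not in $W$, and $\calP$ has $2|G|$ flags. Writing $G_I$ for the image of
$W_I\cap W^+$, we have the \emph{intersection condition} $G_I\cap G_{I'}=G_{I\cap I'}$.
Conversely, such a quotient $W^+/K$ is the group of a chiral polytope provided that
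$G_{[0,n-2]}$ is the rotation group of an orientable regular polytope, $G_{[n-2,n-1]}\neq1$, and
\begin{equation}\label{cplus}
G_{[0,n-2]}\cap G_{[i,n-1]}=G_{[i,n-2]}\qquad(1\leq i\leq n-2);
\end{equation}
see \cite[Thm.~1 and Lemma~10]{sw}.

For a chiral polytope $\calP$, we put
\[ R=W/(K\cap K^{\rho_0}),\qquad X=K/(K\cap K^{\rho_0}),\qquad X'=X^{\rho_0}. \]
Then $R$ is a finite sggi with even subgroup $R^+$, and $G=R^+/X$. The nontrivial group $X$ is
a copy of the \emph{chirality group} of \cite{bjs}. Every odd element of $R$ interchanges $X$
and $X'$, and $X\cap X'=1$. Hence a subgroup of $X$ that is normalized by an odd element is
trivial. Each interval $I$ determines a section $\calP_I$ with rotation group $G_I$. This
section is chiral if $X\cap R_I\neq1$. Otherwise it is regular, with group $R_I$.

\begin{proposition}\label{basic}
Let $\calP$ be a chiral $n$-polytope with $n\geq5$.
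\begin{enumerate}
\item $X\cap R_{[0,n-3]}R_{[2,n-1]}=1$. In particular, $\calP_{[0,n-3]}$ and $\calP_{[2,n-1]}$
are regular.
\item If $I$ and $I'$ are disjoint intervals, then there are no odd elements $y,y'\in R$ with
$[X,y]\leq R_I$ and $[X,y']\leq R_{I'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $X\cap R_{[0,n-3]}$ is centralized by $\rho_{n-1}$, so it is trivial. Likewise
$X\cap R_{[2,n-1]}=1$. Suppose that $x=g_1g_2\in X$, with $g_1\in R_{[0,n-3]}$ and
$g_2\in R_{[2,n-1]}$. Using $g_1\rho_2$ and $\rho_2g_2$ if necessary, we may assume that both
factors are even. By the intersection condition, the image of $g_1$ lies in $G_{[2,n-3]}$. Then
$g_1\in R_{[2,n-3]}$, so $x\in X\cap R_{[2,n-1]}=1$.

For (b), note that $[x,y]$ and $x^y$ have the same image in $G$ when $x\in X$. So the image of
$X'$ would lie in $G_I\cap G_{I'}=1$, whereas $X'$ embeds in $G$.
\end{proof}

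\subsection{Flat polytopes and flat groups}

A polytope is \emph{flat} when each facet contains all of the vertices. Accordingly, we call an
sggi $\G_{[i,j]}$ \emph{flat} if $\G_{[i,j]}=\G_{[i,j-1]}\G_{[i+1,j]}$. A regular polytope is
flat exactly when its group is. The next fact is standard for polytopes, and it does not need
the intersection condition.

\begin{lemma}\label{flat}
If $\G$ is an sggi and $\G_{[i,j]}$ is flat, then $\G=\G_{[0,j-1]}\G_{[i+1,n-1]}$. In
particular, $\G$ is flat.
\end{lemma}

\begin{proof}
The set $\G_{[i,j-1]}\G_{[i+1,n-1]}=\G_{[i,j]}\G_{[i+1,n-1]}$ is closed under left
multiplication by $\rho_s$ for every $s\geq i$, so it equals $\G_{[i,n-1]}$. Thus
$\G_{[0,j-1]}\G_{[i+1,n-1]}=\G_{[0,j-1]}\G_{[i,n-1]}$, and this set is closed under right
multiplication by every generator.
\end{proof}

We use two results of Cunningham. A chiral polytope has at least three vertices
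\cite[Prop.~5.1]{cun}. If the facets and vertex-figures of a finite chiral polytope are
regular, then neither is flat \cite[Thm.~3.1 and its dual]{cun}.

\begin{proposition}\label{nonflat}
Let $\calP$ be a chiral $n$-polytope with $n\geq5$. Then $R_{[1,n-3]}$ and $R_{[2,n-2]}$ are
not flat. If $R_{[0,n-3]}$ is flat, then the vertex-figures of $\calP$ are chiral.
\end{proposition}

\begin{proof}
Take a minimal interval $[i,j]$ with $\calP_{[i,j]}$ chiral. Then $i\leq1$ and $j\geq n-2$ by
Proposition~\ref{basic}(a). By Cunningham's theorem, $R_{[i,j-1]}$ and $R_{[i+1,j]}$ are not
flat. Lemma~\ref{flat} gives the first claim, and it shows that $i=1$ if $R_{[0,n-3]}$ is flat.
\end{proof}

\subsection{Finite groups}

A group \emph{involves} $S$ if $S$ is a quotient of one of its subgroups. A \emph{supplement}
to a normal subgroup $T$ of $M$ is a subgroup $M_1$ with $M_1T=M$. If $M$ is perfect, then the
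three subgroups lemma shows that $[T,M,M]=[T,M]$, that the hypercenter of $M$ is $Z(M)$, and
that an automorphism which is trivial on $M/Z(M)$ is trivial. We also need the following
results, in which $m$ is sufficiently large.

\begin{itemize}
\item[(G1)] A primitive group of degree $e$ that does not contain $A_e$ has order less than
$50e^{\sqrt e}$ \cite[Cor.~1.1]{maroti}.

\item[(G2)] A sufficiently large nonabelian finite simple group $S$ is alternating or of Lie
type. In the second case it is involved in some $\mathrm{GL}_e(q)$, where $e\leq248$ or
$|S|\geq2^{e(e-2)/4}$. The outer automorphism group of a finite simple group is solvable. See
\cite[Ch.~5]{kl}.

\item[(G3)] The perfect central extensions of $A_m$ are $A_m$ and $2.A_m$. In the latter,
double transpositions lift to elements of order $4$. Over any field, a nontrivial irreducible
module for either group has dimension at least $m-2$ \cite[Prop.~5.3.7]{kl}.

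\item[(G4)] The proper nonzero submodules of the permutation module $\F_2^m$ for $A_m$ are the
constant vectors and the vectors of even weight. Its nontrivial composition factor $D$, called
the \emph{heart}, is self-dual and absolutely irreducible. It is the only nontrivial
irreducible $\F_2A_m$-module of dimension less than $2m$. This last fact follows, by inducing
to $S_m$, from James's classification of the modules of small dimension \cite{james}.
\end{itemize}

Since $D$ has no nontrivial module automorphisms,
\begin{equation}\label{aut}
\Aut(D\rtimes A_m)=Z^1(A_m,D)\rtimes S_m,
\end{equation}
where $S_m$ is the stabilizer of the complement $A_m$. If $m$ is odd, then
$\F_2^m=D\oplus\F_2$, and Shapiro's lemma gives
$H^i(A_m,D)\oplus H^i(A_m,\F_2)\cong H^i(A_{m-1},\F_2)$. By (G3), it follows that
\begin{equation}\label{coh}
H^1(A_m,D)=H^2(A_m,D)=0\qquad(m\text{ odd}).
\end{equation}

\begin{lemma}\label{linear}
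If $d\geq44$ and $\mathrm{GL}_e(q)$ involves $A_d$, then $e\geq d/11$.
\end{lemma}

\begin{proof}
Choose $\ell\in\{3,5\}$ prime to $q$. Some $\ell$-subgroup maps onto
$C_\ell^{\lfloor d/5\rfloor}$. This subgroup is monomial over the algebraic closure. Its
diagonal part needs at most $e$ generators, and its image in $S_e$ has order at most $\ell^e$.
Thus $2e\geq\lfloor d/5\rfloor$.
\end{proof}

\section{Non-flat actions}\label{actions}

Let $E_1,\ldots,E_r$ be subgroups of a finite group, with $[E_s,E_t]=1$ whenever $|s-t|\geq2$.
A transitive action of $\langle E_1,\ldots,E_r\rangle$ on a set $V$ is a \emph{non-flat action
of length $r$} if some point $v$ is fixed by $E_2,\ldots,E_r$, and
$\langle E_1,\ldots,E_{r-1}\rangle$ is intransitive. The basic example is the action of a
non-flat sggi $\G_{[i,j]}$ on the cosets of $\G_{[i+1,j]}$.

Let $V_k$ be the orbit of $v$ under $\langle E_1,\ldots,E_k\rangle$. Then $E_s$ fixes $V_k$
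pointwise for $s\geq k+2$. So if $V_k=V_{k+1}$ with $k<r$, then $V_k=V$, which is impossible.
Therefore
\begin{equation}\label{chain}
\{v\}=V_0\subsetneq V_1\subsetneq\cdots\subsetneq V_r=V.
\end{equation}
In particular, $|V|\geq r+1$, and the group induced on $V$ has order at least $2^r$. This lets
us extend the bound of \cite[Prop.~4.5]{cun} from polytopes to sggis.

\begin{proposition}\label{order}
A non-flat sggi with $r$ generators has order at least $(r+1)!$.
\end{proposition}

\begin{proof}
No $\G_{[i,r-1]}$ is flat, by Lemma~\ref{flat}. So $|\G_{[i,r-1]}:\G_{[i+1,r-1]}|\geq r-i+1$
for $0\leq i\leq r-1$.
\end{proof}

We allowed $E_1$ to be an arbitrary subgroup so that we can pass to primitive actions.

\begin{proposition}\label{blocks}
Suppose that a non-flat action of length $r$ on $V$ is imprimitive. Then some subgroup has a
non-flat action of degree at most $|V|/2$ and length at least $r-2|V|/r$. Its sequence of
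subgroups has the form $(E_1,\ldots,E_t)$ or $(E',E_{t+2},\ldots,E_r)$.
\end{proposition}

\begin{proof}
Choose a nontrivial block system, and let $\Delta$ be the block containing $v$. Let $t$ be
least such that $\langle E_1,\ldots,E_t\rangle$ is transitive on the blocks. Its action on the
blocks is non-flat of length $t$, so we are done if $t=r$.

Suppose that $t<r$, and let $E'$ be the stabilizer of $\Delta$ in
$\langle E_1,\ldots,E_{t+1}\rangle$. The groups $E_{t+2},\ldots,E_r$ fix $\Delta$ and commute
with $\langle E_1,\ldots,E_t\rangle$, so they fix every block. By Schreier's lemma, with a
transversal in $\langle E_1,\ldots,E_t\rangle$, the full stabilizer of $\Delta$ is
$\langle E',E_{t+2},\ldots,E_r\rangle$. This group is transitive on $\Delta$. If we omit the
last term of its sequence, we get a subgroup of $\langle E_1,\ldots,E_{r-1}\rangle$. That
subgroup is intransitive on $\Delta$, because $\langle E_1,\ldots,E_{r-1}\rangle$ is transitive
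on the blocks but not on $V$. So we have a non-flat action of length $r-t$ on $\Delta$.

Now \eqref{chain} gives $(t+1)(r-t+1)\leq|V|$, and hence $\min(t,r-t)\leq2|V|/r$. The longer of
the two actions has the required properties.
\end{proof}

\section{Restrictions on small chiral polytopes}\label{restrictions}

Throughout this section, \emph{$\calP$ is a chiral $n$-polytope with at most $2^nn!$ flags, and
$n$ exceeds a sufficiently large absolute constant}. All asymptotic estimates are uniform in
$\calP$.

\subsection{An alternating composition factor}

\begin{proposition}\label{giant}
Some subgroup $J=\langle E,\rho_{i_0+1},\ldots,\rho_{j_0}\rangle$ of $R_{[2,n-3]}$ has a
non-flat action of length $j_0-i_0+1=n-o(n)$ on a set $V$, inducing $\Alt(V)$ or $\Sym(V)$. The
degree $d=|V|$ satisfies $d=n+o(n)$ and $|G|\leq9^n|A_d|$.
\end{proposition}

\begin{proof}
Let $s=\lceil2n/\log_2n\rceil$. By Propositions~\ref{nonflat} and \ref{order},
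\[ \prod_{t=2}^{s+1}|R_{[t,n-3]}:R_{[t+1,n-3]}|\leq\frac{2^nn!}{(n-s-3)!}\leq2^nn^{s+3}. \]
So one of these indices is at most $2n^{3/2}$, and it is the degree of a non-flat action of
length at least $n-s-3$. Apply Proposition~\ref{blocks} until the action is primitive. There
are $O(\log n)$ steps, and each one shortens the action by $O(\sqrt n)$. We obtain a primitive
action of degree $d\leq2n^{3/2}$ and length $r\geq n-(2+o(1))n/\log_2n$. The induced group has
order at least $2^r$, so it contains $A_d$ by (G1).

Since $d>r$, we have $n!\leq4^{n+o(n)}d!$, and so $|G|\leq9^n|A_d|$. Finally,
$|A_d|\leq2^nn!$ gives $d\leq n+o(n)$.
\end{proof}

Fix $J$, $V$ and $d$. For a finite group $H$, let $M(H)$ be the smallest normal subgroup whose
quotient does not involve $A_d$. The groups that do not involve $A_d$ are closed under
subgroups, quotients and extensions. Hence $M(H)$ exists, the operation $M$ respects inclusions
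and surjections, and $M(M(H))=M(H)$. In particular, every nontrivial quotient of $M(H)$
involves $A_d$, and $M(H)$ is perfect.

\begin{lemma}\label{core}
Suppose that $H\leq G$ involves $A_d$, and let $M=M(H)$.
\begin{enumerate}
\item $M$ has a unique maximal normal subgroup $T$, and $M/T\cong A_c$ with
$d\leq c\leq n+o(n)$.
\item The chief factors of $M$ inside $T$ are abelian, and the noncentral ones have order at
least $2^{d/11}$. The index of any proper supplement to $T$ is at least the order of one of
these noncentral factors.
\item If $M$ is not quasisimple, then $|T|\geq2^{c-2}$. If also $c\geq n-\sqrt n$, then the only
noncentral chief factor inside $T$ is $D=T_1/(T_1\cap Z(M))$, where $T_1=[T,M]$, and it is the
heart for $A_c$.
\item Suppose that $c\geq n-\sqrt n$ and that $M_1$ is a proper perfect supplement to $T$. Then
$M_1$ is quasisimple, $M$ is not, and $M/Z(M)=D\rtimes A_c$, where the complement is the image
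of $M_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $|H|<|A_d|^2$, only one composition factor of $H$ involves $A_d$. So $T$ is unique. If
$M/T$ were of Lie type, then (G2) would give $e=O(\sqrt{n\log n})$, contrary to
Lemma~\ref{linear}. So $M/T$ is alternating, and $|A_c|\leq2^nn!$ bounds $c$.

(b) We have $|T|\leq9^n$. Suppose that a chief factor inside $T$ is $S^k$, with $S$ nonabelian
simple. Then $60^k\leq9^n$, so $k<d$. Thus $M$ permutes the $k$ factors trivially, and $k=1$. By
(G2), the perfect group $M$ induces only inner automorphisms of $S$. Then $S$ is a quotient of
$M$, which is impossible since $|S|<|A_d|$. So the chief factors are abelian, and
Lemma~\ref{linear} bounds the noncentral ones.

For the last claim, it suffices to consider a maximal subgroup $M_1$ with $M_1T=M$. Choose a
chief factor $Y_1/Y_2$ inside $T$ with $Y_2\leq M_1$ and $Y_1\not\leq M_1$. Then $M=M_1Y_1$, and
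$M_1\cap Y_1$ is normal in $M$. Hence $|M:M_1|=|Y_1/Y_2|$. If this factor were central, then
$M_1$ would be normal with abelian quotient.

(c) Here $T_1\neq1$ and $[T_1,M]=T_1$, while $M/T_1$ is $A_c$ or $2.A_c$. So any chief factor
$T_1/T_2$ is a nontrivial irreducible module for $M/T_1$, of dimension at least $c-2$ by (G3).
If $c\geq n-\sqrt n$, then $|T|\leq2^{n+o(n)}$. This forces the module to have characteristic
$2$ and dimension less than $2c$, and by (b) it leaves no room for a second noncentral factor.
The normal $2$-subgroup $T/T_1$ acts trivially on the module, which is therefore the heart by
(G4). Since $T_2$ is hypercentral, $T_2=T_1\cap Z(M)$.

(d) A central subgroup of a perfect group has no proper supplement. It follows that $M$ is not
quasisimple, that $M=M_1T_1$, and that $M_1T_2\neq M$. Since $D$ is irreducible,
$M_1\cap T_1\leq T_2$. So $M_1\cap T$ is hypercentral in $M_1$, hence central in $M_1$. It also
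centralizes $D$, so it centralizes $M/T_2$, and therefore it lies in $Z(M)$. The claims follow.
\end{proof}

\subsection{The action of the generators}

From now on, $M=M(G)$ and $M/T\cong A_m$. Conjugation on $M/T$ gives a homomorphism
$\pi\colon G\to S_m=\Sym(\Omega)$. Its image contains $A_m$, and its kernel has order at most
$9^n$. We will show that this action cannot detect the chirality of $\calP$.

Given an action of $R$, we call an index $k$ a \emph{split} if $\rho_k$ acts as a transposition
$(p\ q)$, where $p$ is fixed by every $\rho_s$ with $s>k$, and $q$ is fixed by every $\rho_s$
with $s<k$. This is a special case of the perfect splits that Cameron, Fernandes and Leemans
\cite{cfl} use to study string C-groups of high rank.

\begin{proposition}\label{extend}
The action $\pi$ comes from an action of $R$ on $\Omega$ in which $X$ acts trivially. We can
identify $V$ with an orbit of $J^+=J\cap R^+$ on $\Omega$ so that all but $o(n)$ indices are
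splits with $p,q\in V$.
\end{proposition}

\begin{proof}
The group $J^+$ embeds in $G$. Since $\ker\pi$ is small, the group that $J^+$ induces on some
orbit in $\Omega$ has $A_d$ as a composition factor. This orbit has fewer than $2d$ points, so
the induced group is primitive. By (G1), it is alternating or symmetric, of degree $d$. As
$J^+$ has only one composition factor $A_d$, its actions on this orbit and on $V$ have the same
kernel. All automorphisms of $A_d$ and $S_d$ come from $S_d$, so the actions are equivalent,
and we identify them.

In the action of $J$ on $V$, index the chain \eqref{chain} so that $V_k$ is the orbit of $v$
under $\langle E,\rho_{i_0+1},\ldots,\rho_k\rangle$. Let $I_0=[i_0+1,j_0]$. For all but $o(n)$
indices $k\in I_0$, the set $V_k\setminus V_{k-1}$ consists of a single point $u_k$. This point
is moved by $\rho_k$, and it is fixed by $\rho_s$ for all $s\in I_0\setminus\{k,k+1\}$. Let $S$
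be the set of these points $u_k$. Then $|\Omega\setminus S|=o(n)$.

Now induce the $W^+$-set $\Omega$ to a transitive $W$-set
$\widehat\Omega=\Omega\sqcup\Omega\rho_0$. For $\omega,\eta\in\widehat\Omega$, let
$B(\omega,\eta)=\{s\mid\omega\rho_s\neq\eta\}$. The commutation relations give
\begin{equation}\label{step}
B(\omega\rho_t,\eta\rho_t)\subseteq B(\omega,\eta)\cup\{t-1,t+1\}.
\end{equation}
If $s,s'\in I_0\setminus\{k,k+1\}$, then $\rho_s\rho_{s'}$ fixes $u_k$. So
$|B(u_k,\eta)|=o(n)$ for some $\eta$. Only $o(n)$ points lie outside $S\cup S\rho_0$, so every
point can be reached from $S$ by applying $o(n)$ generators. By \eqref{step}, for every $\omega$
there is a point $\theta(\omega)$, clearly unique, with $|B(\omega,\theta(\omega))|=o(n)$. The
map $\theta$ is an involution that swaps $\Omega$ and $\Omega\rho_0$, and it commutes with $W$
by \eqref{step}. So $W$ acts on the orbits of $\theta$, which we identify with $\Omega$. This
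extends the action of $W^+$, in which $K$ acts trivially. That proves the first claim.

The new action of $J$ on $V$ is the original one, because the two agree on $J^+$ and some odd
element fixes $u_k$ in both. Order the points of $\Omega\setminus S$ so that each is obtained,
by applying one generator, from a point of $S$ or an earlier point. By the argument for
\eqref{step}, each such step adds at most two generators to those that move the point. Hence at
most $4|\Omega\setminus S|=o(n)$ of the generators $\rho_k$ with $k\in I_0$ move a point outside
$S$. Each remaining $\rho_k$ with $k\in I_0$ is nontrivial on $V$ by \eqref{chain}, and can move
only $u_{k-1}$ and $u_k$. So it acts as $(u_{k-1}\ u_k)$.

Suppose that this holds for $k-1$, $k$ and $k+1$. Then $\rho_{k+1}$ fixes $u_{k-1}$. So does
each $\rho_s$ with $s\geq k+2$, as it commutes with $(u_{k-2}\ u_{k-1})$ and $(u_{k-1}\ u_k)$.
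Similarly, each $\rho_s$ with $s<k$ fixes $u_k$. Thus $k$ is a split.
\end{proof}

We write $\pi$ for the action of $R$ as well. Fix a split $k\in[n/4,n/3]$ with $p,q\in V$. For
$i\leq k\leq j$, define
\[ L_i=pR_{[i,k-1]},\qquad U_j=qR_{[k+1,j]},\qquad O_{[i,j]}=L_i\cup U_j. \]
The set $L_0$ is fixed pointwise by $R_{[k+1,n-1]}$, and $U_{n-1}$ is fixed pointwise by
$R_{[0,k-1]}$. It follows that these sets are disjoint and that $O_{[i,j]}$ is an orbit of
$R_{[i,j]}$. Let $a$ be the largest index with $L_a=L_0$, and let $b$ be the smallest index with
$U_b=U_{n-1}$. Then $O_{[a,b]}=\Omega$, and we have the following properties.

\begin{itemize}
\item[(O1)] $\Sym(O_{[i,j]})$ is a normal subgroup of $\pi(R_{[i,j]})$.
\item[(O2)] If $s\leq i-2$ or $s\geq j+2$, then $\rho_s$ fixes $O_{[i,j]}$ pointwise.
\item[(O3)] If $[i,j]\subseteq[a,b]$, then $|O_{[i,j]}|\geq j-i+2$. When equality holds,
$\rho_i,\ldots,\rho_j$ act on $O_{[i,j]}$ as $(1\ 2),(2\ 3),\ldots$ in a suitable numbering.
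\end{itemize}

Indeed, the conjugates of $(p\ q)$ include $(p'\ q)$ and $(p\ q')$ for all $p'\in L_i$ and
$q'\in U_j$, which gives (O1). In (O2), $\rho_s$ commutes with $R_{[i,j]}$ and fixes $p$ or $q$.
By (O2), the chains $L_k\subseteq L_{k-1}\subseteq\cdots$ and
$U_k\subseteq U_{k+1}\subseteq\cdots$ increase strictly until they become constant. This gives
the inequality in (O3). If equality holds, then each step adds one point, and the corresponding
generator can only swap that point with the one added before it.

By (O2), $a=o(n)$ and $b=n-o(n)$. Let $a'=\max(a,2)$ and $b'=\min(b,n-3)$, and call an interval
\emph{long} if it contains $[a',b']$. For a long interval $I$, we have
$O_I\supseteq O_{[2,n-3]}\supseteq V$. Put
\[ M_I=M(G_I),\qquad \tM_I=M(R_I). \]
Then $\tM_I\leq R^+$ maps onto $M_I$, isomorphically if $\calP_I$ is regular. By (O1) and the
bound on $|G|$, we have $\pi(M_I)=\Alt(O_I)$. So Lemma~\ref{core} applies to $M_I$, with
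$c=|O_I|$ and with maximal normal subgroup $M_I\cap\ker\pi$. From here on, each statement has a
dual, obtained by reversing the order of the generators.

\begin{lemma}\label{local}
Let $I=[i,j]$ be long, and let $s,t\in I$ with $t\geq s+n/10$.
\begin{enumerate}
\item $|R_I:\tM_I|\leq100^n$, the sggi $R_I/\tM_I$ is flat, and
$R_I=R_{[i,t]}\tM_IR_{[s,j]}=R_{[s,j]}\tM_IR_{[i,t]}$.
\item If $y\in R_{[i,s-2]}$ centralizes $\tM_I$, then its normal closure in $R_I$ lies in
$R_{[i,t]}$.
\item If $N\leq R^+$ is a normal subgroup of $R_I$ that acts trivially on $M_I/Z(M_I)$, then $N$
centralizes $\tM_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $X'$ embeds in the kernel of the action of $G$ on $\Omega$. So $|X|\leq9^n$ and
$|R|\leq2\cdot81^n|A_d|$, which bounds the index. Since $100^n<\lfloor n/10\rfloor!$, the image
of $R_{[s,t]}$ in $R_I/\tM_I$ is flat by Proposition~\ref{order}. Now Lemma~\ref{flat} gives
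(a). Part (b) follows, since $R_{[s,j]}$ and $\tM_I$ both centralize $y$. In (c), $N$ acts
trivially on the perfect group $M_I$. So $[N,\tM_I]$ is a subgroup of $X$ that is normal in
$R_I$, and hence it is trivial.
\end{proof}

We can now locate the exponential factor.

\begin{theorem}\label{module}
If $I\supseteq[a,b]$ and $\calP_I$ is chiral, then $M_I$ is not quasisimple, and
$|M_I|\geq2^{m-3}m!$. In particular, $m\leq n$.
\end{theorem}

\begin{proof}
Suppose that $M_I$ is quasisimple. By Lemma~\ref{local}(c), applied to $\tM_I\cap\ker\pi$, the
group $\tM_I$ is $A_m$ or $2.A_m$. Its subgroup $\tM_{I\cap[0,n-3]}$ maps onto
$\Alt(O_{[0,n-3]})$, and contains the center by (G3). So every element of $\tM_I$ that is
supported on $O_{[0,n-3]}$ lies in $R_{[0,n-3]}$. The same holds with $[2,n-1]$ in place of
$[0,n-3]$.

Choose a second split $l\in[2n/3,3n/4]$, and let $1\neq x\in X\cap R_I$. By
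Lemma~\ref{local}(a), $x=g_1\mu g_2$, with $g_1\in R_{[0,l]}$, $\mu\in\tM_I$ and
$g_2\in R_{[k,n-1]}$. Since $\pi(x)=1$, the permutations $\pi(g_1)$ and $\pi(g_2)$ have the same
sign. Replacing the three factors by $g_1\rho_k$, $\mu^{\rho_k}$ and $\rho_kg_2$ if necessary,
we may assume that both permutations are even.

Because $l$ is a split, $R_{[0,l]}$ has only one nontrivial orbit. So $\pi(g_1)$ is supported on
$O_{[0,n-3]}$. Likewise, $\pi(g_2)$ is supported on $O_{[2,n-1]}$. We can write
$\mu=\mu_1\mu_2$, with $\mu_i\in\tM_I$ and $\pi(\mu_i)=\pi(g_i)^{-1}$. Then
$x=(g_1\mu_1)(\mu_2g_2)\in R_{[0,n-3]}R_{[2,n-1]}$, contrary to Proposition~\ref{basic}(a).

Lemma~\ref{core}(c) now gives the bound on $|M_I|$. Taking $I=[0,n-1]$, we get
$2^{m-2}m!\leq2^nn!$, so $m\leq n$.
\end{proof}

\subsection{Idle generators}

It remains to bound $m$ from below. By (O3), $m\geq b-a+2$, so we need to control the indices
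outside $[a,b]$. We call these indices \emph{idle}. An idle index $i<a$ is \emph{growing} if
$M_{[i,b']}\neq M_{[i+1,b']}$. Dually, an idle index $j>b$ is growing if
$M_{[a',j]}\neq M_{[a',j-1]}$.

\begin{proposition}\label{idle}
\leavevmode
\begin{enumerate}
\item Every idle index other than $0$ and $n-1$ is growing. If $0$ is idle and not growing,
then the vertex-figures of $\calP$ are chiral.
\item At most one index is growing, so $[a',b']=[2,n-3]$. If an index $j>b$ is growing, then
$M_{[0,n-3]}$ is quasisimple.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $i<a$ is not growing. As $\calP_{[i,b']}$ is regular, we have
$\tM_{[i,b']}\leq R_{[i+1,b']}$. The quotient $R_{[i,b']}/\tM_{[i,b']}$ is flat, so $R_{[i,b']}$
is flat. Now (a) follows from Lemma~\ref{flat}, Proposition~\ref{nonflat} and duality.

If $i<a$ is growing, then $M_{[i+1,b']}$ is a proper supplement in $M_{[i,b']}$, since both
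groups have the same image under $\pi$. Its index is at least $2^{d/11}$, by
Lemma~\ref{core}(b). As $|G|\leq9^n|A_d|$, there are $O(1)$ growing indices on each side. By (a)
and (O3), $|O_I|\geq n-O(1)$ for every long $I$.

Lemma~\ref{core}(d) now shows that if $i<a$ is growing, then $M_{[i+1,b']}$ is quasisimple and
$M_{[i,b']}$ is not. When $M_I$ is quasisimple, so is $M_{I'}$ for every long $I'\subseteq I$.
Hence there is at most one growing index on each side. By (a), $a\leq2$ and $b\geq n-3$.

Finally, suppose that $j>b$ is growing. Then $G_{[2,j-1]}\cap M_{[2,j]}$ is a proper supplement
in $M_{[2,j]}$. The intersection condition and Lemma~\ref{core}(b,c) give
\[ |G:G_{[0,n-3]}|\geq|G_{[2,n-1]}:G_{[2,n-3]}|\geq2^{n-O(1)}. \]
So $|G_{[0,n-3]}|=O(n!)$, and $M_{[0,n-3]}$ is quasisimple by Lemma~\ref{core}(c). In
particular, no index $i<a$ is growing.
\end{proof}

Only a few pairs $(a,b)$ remain, and we treat them in three lemmas. Let
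$h=\lfloor n/3\rfloor$, and let $\tau_i$ denote the transposition $(i\ \,i+1)$.

\begin{lemma}\label{three}
If $(a,b)=(1,n-3)$, then $m=n$.
\end{lemma}

\begin{proof}
Suppose that $m\leq n-1$. We first find an odd element $y\in R_{[0,3]}$ with $\pi(y)=1$. If
$\pi(\rho_0)=1$, take $y=\rho_0$. Otherwise, (O2) and (O3) show that $O_{[2,n-3]}$ has exactly
$n-3$ points, that there are two further points $u',u''$, and that $\pi(\rho_0)=(u'\ u'')$. Let
$u$ be the point of $O_{[2,n-3]}\setminus O_{[3,n-3]}$. The generator $\rho_1$ fixes
$O_{[3,n-3]}$ pointwise and does not preserve $O_{[2,n-3]}$, so we may assume that it acts as
$(u\ u')$. Each $\rho_s$ with $s\geq3$ commutes with $\rho_0$ and $\rho_1$, so it fixes $u'$ and
$u''$. Since $R_{[1,n-3]}$ is transitive, $\rho_2$ must swap them. By (O3), we can take
$y=\rho_0(\rho_2\rho_3)^3$.

The index $n-2$ is growing, so $\tM_{[0,n-3]}$ is quasisimple, and $y$ centralizes it. By
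Lemma~\ref{local}(b), the normal closure of $y$ in $R_{[0,n-3]}$ lies in $R_{[0,h]}$. It is
therefore centralized by $\rho_{n-2}$ and $\rho_{n-1}$, and is normal in $R$. Thus
$[X,y]\leq R_{[0,h]}$.

The index $n-1$ is not growing, so $M_{[2,n-1]}=M_{[2,n-2]}$. By Lemma~\ref{core}(d), the
central quotient of this group is a heart extended by the image of $M_{[2,n-3]}$. The generator
$\rho_{n-1}$ centralizes this complement. By \eqref{aut}, it acts trivially on the central
quotient, and so it centralizes $\tM_{[2,n-1]}$. As before, we get
$[X,\rho_{n-1}]\leq R_{[n-1-h,n-1]}$. This contradicts Proposition~\ref{basic}(b).
\end{proof}

\begin{lemma}\label{cube}
Suppose that $b=n-1$, that $m=n-a+1$, and that $a-1$ is a growing index. Then $m$ is even, and
$\calP$ has at least $2^mm!$ flags.
\end{lemma}

\begin{proof}
Let $I=[a-1,n-1]$. The section $\calP_I$ is chiral: either $a=1$, or else $a=2$ and
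Proposition~\ref{idle} applies. Rename the generators of $R_I$ as
$\gamma_0,\ldots,\gamma_{m-1}$. By (O2) and (O3), $\pi(\gamma_0)=1$ and $\pi(\gamma_i)=\tau_i$
for $i\geq1$.

If $M_{[a,n-1]}=M_I$, then the intersection condition puts $M_{[a-1,n-3]}$ inside $G_{[a,n-3]}$,
and $a-1$ is not growing. So $M_{[a,n-1]}$ is a proper supplement in $M_I$, and
$M_I/Z(M_I)=D\rtimes A_m$. By \eqref{aut}, conjugation gives a homomorphism
$\psi\colon G_I\to Y\rtimes S_m$, where $Y=Z^1(A_m,D)$ is an elementary abelian $2$-group.

The group $G_{[a,n-1]}$ normalizes the complement $A_m$, so
$\psi(\gamma_i\gamma_j)=\tau_i\tau_j$ for $i,j\geq1$. Hence there is a single $t\in Y$ with
$\psi(\gamma_0\gamma_i)=t\tau_i$ for all $i\geq1$. For $i\geq2$, the relation
$(\gamma_0\gamma_i)^2=1$ shows that $t$ commutes with $\tau_i$. So $\gamma_0\mapsto t$,
$\gamma_i\mapsto\tau_i$ extends $\psi$ to a homomorphism that factors through the group of the
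$m$-cube:
\[ W_I\longrightarrow C_2\wr S_m\longrightarrow Y\rtimes S_m. \]
The kernel of the second map is a submodule of $\F_2^m$. The image contains a copy of
$D\rtimes A_m$, so by (G4) this kernel lies in the center $\{\pm1\}$. Thus
$|\psi(G_I)|\geq2^{m-2}m!$. The extended map is defined on $R_I$ and kills $X\cap R_I$. It
therefore kills $X'\cap R_I$, whose image in $G_I$ is nontrivial. So $|G_I|\geq2^{m-1}m!$, as
required.

Suppose that $m$ is odd, and let $1\neq x\in X\cap R_I$. A preimage of $x$ in $W_I$ is an even
word that maps to $\pm1$ in the group of the cube. Since $-1$ is odd, the word maps to $1$. So
$x$ lies in the normal closure in $R_I$ of the Coxeter relators $(\gamma_0\gamma_1)^4$ and
$(\gamma_i\gamma_{i+1})^3$, $i\geq1$. These lie in $\ker\psi\cap R^+$, so they centralize
$\tM_I$ by Lemma~\ref{local}(c). By Lemma~\ref{local}(b) and its dual, the normal closure of
each one lies in $R_{[0,n-3]}$ or in $R_{[2,n-1]}$. Hence $x\in R_{[0,n-3]}R_{[2,n-1]}$,
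contrary to Proposition~\ref{basic}(a).
\end{proof}

\begin{lemma}\label{ends}
If $(a,b)=(1,n-2)$ and $m=n-1$, then $m$ is even.
\end{lemma}

\begin{proof}
By (O2) and (O3), $\pi(\rho_0)=\pi(\rho_{n-1})=1$ and $\pi(\rho_i)=\tau_i$ for
$1\leq i\leq n-2$. Suppose that $m$ is odd, and identify the heart $D$ with the vectors of even
weight in $\F_2^m=\langle\eps_1,\ldots,\eps_m\rangle$.

By Theorem~\ref{module} and Lemma~\ref{core}(c), $D$ is a central subgroup of index at most $2$
in $T/(T_1\cap Z(M))$. This group is therefore abelian. By \eqref{coh}, it is the direct sum of
$D$ and a trivial module. So $T/Z(M)\cong D$, and \eqref{coh} gives $M/Z(M)\cong D\rtimes A_m$.
By \eqref{aut} and \eqref{coh}, conjugation gives a homomorphism
\[ \psi\colon W^+\to D\rtimes S_m\leq C_2\wr S_m=(D\rtimes S_m)\times\{\pm1\}. \]

We claim that $\psi$ extends to $W$. Let $H$ be the stabilizer in $W$ of the point $1$. As a
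signed permutation representation, $\psi$ is induced from a character
$\chi\colon H\cap W^+\to\{\pm1\}$. Schreier's lemma, with the transversal
$\{\rho_1\cdots\rho_i\mid0\leq i<m\}$, shows that $H$ is generated by odd involutions
$\eta_0,\eta_1,\ldots$. Conjugation by $\eta_0$ inverts the generators $\eta_0\eta_j$ of
$H\cap W^+$, so it fixes $\chi$. Thus $\chi$ extends to a homomorphism $H\to\{\pm1\}$. Inducing
it to $W$ and projecting to $D\rtimes S_m$ proves the claim. So $\psi$ is defined on $R$. Let
$\tM=M(R)$. By Lemma~\ref{local}(c), $Z=\tM\cap\ker\psi$ is central in $\tM$, and
$\tM/Z\cong D\rtimes A_m$.

We will show that $[X,\rho_0]\leq R_{[0,h]}$. Together with the dual statement, this contradicts
Proposition~\ref{basic}(b). The vector $t=\psi(\rho_0)\in D$ is fixed by
$\tau_2,\ldots,\tau_{m-1}$. If $t=0$, then $\rho_0$ centralizes $\tM$, and we are done by
Lemma~\ref{local}(b). Otherwise $t=\eps_2+\cdots+\eps_m$, and so
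\begin{equation}\label{comm}
\psi([\rho_0,g])=\eps_1+\eps_{1g}\qquad(g\in R).
\end{equation}

The group $\Lambda=\tM\cap R_{[0,h]}$ is normal in $R_{[0,h]}$, of index at most $100^n$. Hence
$\pi(\Lambda)=A_{h+1}$. By \eqref{comm}, $\psi(\Lambda)$ contains the group $D_0$ of vectors in
$D$ that are supported on $\{1,\ldots,h+1\}$. Since $A_{h+1}$ is perfect and acts trivially on
$D/D_0$, it follows that $\psi(\Lambda)\geq D_0\rtimes A_{h+1}$.

Next we show that $Z\leq\Lambda$. If not, factor out a maximal subgroup of $Z$ that contains
$Z\cap\Lambda$. We get a perfect central extension of $D\rtimes A_m$, by a group $Z_0$ of prime
order, that splits over $D_0\rtimes A_{h+1}$. Any two vectors of weight $2$ can be moved
simultaneously into $D_0$, so the preimage of $D$ is abelian. Applying \eqref{coh} to its
character group shows that this preimage is $D\oplus Z_0$ as an $A_m$-module. Factoring out $D$
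leaves a perfect central extension of $A_m$ by $Z_0$ that splits over $A_{h+1}$. This
contradicts (G3).

Finally, let $x\in X$. By Lemma~\ref{local}(a), $x=g_2\mu g_1$, with $g_2\in R_{[2,n-1]}$,
$\mu\in\tM$ and $g_1\in R_{[0,h]}$. Both $x$ and $g_2$ fix the point $1$, so
$1\mu=1g_1^{-1}\leq h+1$. By \eqref{comm}, $[\rho_0,\mu]\in\Lambda Z=\Lambda$. Therefore
$\rho_0^x=(\rho_0[\rho_0,\mu])^{g_1}$ lies in $R_{[0,h]}$.
\end{proof}

\section{Small chiral polytopes}\label{small}

The results of the last section combine to give our lower bound.

\begin{theorem}\label{main}
There is an $n_0$ such that, for $n\geq n_0$, every chiral $n$-polytope has at least $2^\nu\nu!$
flags, where $\nu=2\lfloor n/2\rfloor$. If its facets and vertex-figures are regular, then it
has at least $2^nn!$ flags.
\end{theorem}

\begin{proof}
We may assume that the polytope $\calP$ has at most $2^nn!$ flags, so that
Section~\ref{restrictions} applies and $b-a+2\leq m\leq n$.

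We first show that $m\geq\nu$. If $m\leq n-1$, then at least two indices are idle. By
Proposition~\ref{idle}, up to duality, $(a,b)$ is $(1,n-3)$, $(2,n-1)$ or $(1,n-2)$.
Lemma~\ref{three} excludes the first pair. For the other two we have $m=n-1$, and $m$ is even by
Lemmas~\ref{cube} and \ref{ends}. So $m=\nu$.

It remains to show that $\calP$ has at least $2^mm!$ flags. Suppose that some idle index is not
growing. By Proposition~\ref{idle}(a), up to duality, this index is $0$ and the vertex-figures
are chiral. Then $|M_{[1,n-1]}|\geq2^{m-3}m!$ by Theorem~\ref{module}. The index of
$M_{[1,n-1]}$ in $G$ is at least the number of vertices, so it is at least $3$. A perfect
subgroup of index $3$ is normal. But $G$ has no quotient of order $3$, since it is generated by
the involutions $\rho_i\rho_j$ with $|i-j|\geq2$. So the index is at least $4$, and
$2|G|\geq2^mm!$.

Otherwise every idle index is growing, so there is exactly one. Up to duality, $(a,b)=(1,n-1)$
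and $m=n$. Then Lemma~\ref{cube} gives at least $2^nn!$ flags. This is the only possible case
when the facets and vertex-figures are regular.
\end{proof}

\subsection{Chiral polytopes from double covers of cubes}

Lemma~\ref{cube} suggests looking for small examples near the group of the cube. We will obtain
them as quotients of regular polytopes, using the following criterion.

\begin{proposition}\label{quotient}
Let $\G$ be a finite string C-group of rank $n\geq4$ whose even subgroup $\G^+$ has index $2$.
Let $z$ be a central involution, and let $x\in\G^+$ be an involution with $x^{\rho_i}=xz$ for
all $i$. Suppose that either
\begin{enumerate}
\item $x\notin\G_{[0,n-2]}\G_{[1,n-1]}$, or
\item $x\in\G_{[1,n-1]}$ and $x\notin\G_{[0,n-2]}\G_{[2,n-1]}$.
\end{enumerate}
Then $\G^+/\langle x\rangle$ is the group of a chiral $n$-polytope with $|\G|/2$ flags and
regular facets. The vertex-figures are regular in case (a) and chiral in case (b).
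\end{proposition}

\begin{proof}
The subgroup $\langle x\rangle$ is central in $\G^+$, it is not normal in $\G$, and it meets
$\G_{[0,n-2]}$ and $\G_{[2,n-1]}$ trivially. Suppose that even elements $g_1\in\G_{[0,n-2]}$ and
$g_2\in\G_{[i,n-1]}$ have the same image, where $i\geq1$. Then either $g_1=g_2$, or
$g_1^{-1}g_2=x$ and we are in case (b) with $i=1$. Either way,
$g_1\in\G_{[0,n-2]}\cap\G_{[i,n-1]}=\G_{[i,n-2]}$. So \eqref{cplus} holds. The section for an
interval $I$ is chiral exactly when $x\in\G_I$.
\end{proof}

Let $m\geq4$ be even. Let $Q$ be the group of order $2^{m+1}$ generated by involutions
$t_1,\ldots,t_m$ with $[t_i,t_j]=z$ for $i\neq j$, where $z$ is a central involution. (The $t_i$
are the standard generators of a Clifford algebra, and $z=-1$.) Let $B=Q\rtimes S_m$, where
$S_m$ permutes the $t_i$. Then $B/\langle z\rangle$ is the group of the $m$-cube. The element
$w=t_1t_2\cdots t_m$ satisfies
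\begin{equation}\label{volume}
w^{t_1}=w^{\tau_i}=wz,\qquad w^2=z^{m/2}.
\end{equation}

\begin{theorem}\label{exact}
For every positive multiple $m$ of $4$, there is a chiral $m$-polytope of type
$\{8,3,\ldots,3\}$ with exactly $2^mm!$ flags. Its facets and vertex-figures are regular.
\end{theorem}

\begin{proof}
The group $B$, with generators $t_1,\tau_1,\ldots,\tau_{m-1}$, is a string C-group, since $t_1$
can be retracted. Its even subgroup has index $2$ and contains $w$, and $t_1\tau_1$ has order
$8$. The set $B_{[0,m-2]}B_{[1,m-1]}=\langle t_1,\ldots,t_{m-1}\rangle S_m$ does not contain
$w$. By \eqref{volume}, Proposition~\ref{quotient}(a) applies with $x=w$.
\end{proof}

For $m=4$, this gives $384$ flags and, up to duality, the type $\{3,3,8\}$. A chiral polytope
with these parameters already appears in \cite[Sec.~5.1]{cun}.

To reach the remaining ranks, we mix $B$ with three groups that do not depend on $m$. The first
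lets us add a generator, the second corrects the value of $w^2$, and the third provides a
retraction.

Let $H_1$ be the semidirect product of $\F_2^4/\langle(1,1,1,1)\rangle$ with the dihedral group
generated by $h_1=(1\ 2)(3\ 4)$ and $h_2=(2\ 4)$, and let $h_0=\eps_1$. Then $z_1=\eps_1+\eps_3$
is a central involution. The involution $y_1=(h_1h_2)^2=(1\ 3)(2\ 4)$ commutes with $h_1$ and
$h_2$, and $y_1^{h_0}=y_1z_1$.

Let $H_2\leq\mathrm{GL}_8(\mathbb C)$ be generated by the permutation matrices
\[ \alpha=(1\ 2)(3\ 4)(5\ 6),\qquad\gamma=(1\ 3)(2\ 4)(7\ 8), \]
and by the matrix $\beta$ obtained from that of $(1\ 2)(4\ 5)(6\ 7)$ by changing the entries in
positions $(1,2)$ and $(2,1)$ to $\mathrm i$ and $-\mathrm i$. These are involutions, and
$\alpha$ commutes with $\gamma$. The underlying permutation group is transitive and contains a
$5$-cycle, the image of $\alpha\beta$. So it is primitive, and it is $S_8$ by Jordan's theorem.
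The matrix $(\alpha\beta)^5$ is diagonal, with entries $\mathrm i,-\mathrm i,1,\ldots,1$ in some
order. Hence $H_2=\Delta\rtimes S_8$, where $\Delta$ consists of the diagonal matrices of
determinant $1$ with entries in $\langle\mathrm i\rangle$. It follows that the normal closure of
$\gamma$ is $H_2$, and that $H_2'=\Delta\rtimes A_8$ is perfect and contains the scalar matrix
$y_2=\mathrm i$. Put $z_2=y_2^2$. Finally, let $H_3$ be the dihedral group
$\langle\beta,\gamma\rangle$.

\begin{theorem}\label{all-ranks}
There is a constant $C$ such that, for every even $m\geq4$, there are chiral polytopes of ranks
$m$ and $m+1$ with at most $C\,2^mm!$ flags. Both have regular facets, and the first is the
vertex-figure of the second.
\end{theorem}

\begin{proof}
Let $\tG\leq B\times H_1\times H_2\times H_3$ be the sggi generated by
\begin{gather*}
\rho_0=(1,h_0,1,1),\qquad\rho_1=(t_1,h_1,\alpha,1),\qquad\rho_2=(\tau_1,h_2,\beta,\beta),\\
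\rho_3=(\tau_2,1,\gamma,\gamma),\qquad\rho_i=(\tau_{i-1},1,1,1)\quad(4\leq i\leq m).
\end{gather*}
We regard each factor as a subgroup of the product.

We first show that $w$, $y_1$ and $y_2$ lie in $\tG_{[1,m]}$. The normal closure of $\rho_4$ in
this group is a subgroup $B^0$ of $B$ that contains $S_m$ and every $t_it_j$. So it contains $w$
and $z$. The normal closure of $\rho_3$ lies in $B^0\times H_2\times H_3$ and projects onto
$H_2$. Its second derived subgroup lies in $B^0\times H_2'$ and projects onto $H_2'$. Hence
$H_2'\leq\tG_{[1,m]}$. Lastly, $(\rho_1\rho_2)^2=(t_1t_2,y_1,(\alpha\beta)^2,1)$, which gives
$y_1\in\tG_{[1,m]}$.

Since $z_1=[y_1,\rho_0]$, the group $Z=\langle z,z_1,z_2\rangle$ is a central subgroup of $\tG$.
Define
\[ \G=\tG/\langle zz_1,zz_2\rangle,\qquad x=wy_1y_2^{m/2}\in\G_{[1,m]}. \]
In $\G$, the element $z=z_1=z_2$ is a central involution. By \eqref{volume}, $x^2=1$ and
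$x^{\rho_i}=xz$ for all $i$. Consider the character of the product that is $-1$ on each $t_i$,
each $\tau_i$ and $h_0$, and is trivial on $h_1$, $h_2$, $H_2$ and $H_3$. It is $-1$ on each
$\rho_i$, and it is trivial on $Z$ and $x$. So $\G^+$ has index $2$ and contains $x$. Projecting
to $B/\langle z\rangle$ shows that $x\notin\G_{[0,m-1]}\G_{[2,m]}$.

We now check that $\G$ is a string C-group, adding one generator at a time by means of
\eqref{cgroup}. We can retract $\rho_1$ in $\tG_{[1,m]}$: kill $Q$ in the first coordinate, kill
$h_1$ in the second, and replace the third coordinate by the fourth. This map kills
$Z\cap\tG_{[1,m]}=\langle z,z_2\rangle$. So it descends to $\G_{[1,m]}$, and
$\G_{[2,m]}\cong\tG_{[2,m]}$.

Thus $\G_{[2,m]}\leq S_m\times\langle f_2,f_3\rangle$, where $\rho_2=(\tau_1,f_2)$ and
$\rho_3=(\tau_2,f_3)$ with $f_2$ and $f_3$ involutions. Since $(\rho_3\rho_4)^3=f_3$, we have
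\[ \G_{[3,j]}=\langle\tau_2,\ldots,\tau_{j-1}\rangle\times\langle f_3\rangle\qquad(j\geq4). \]
The group $\G_{[4,m]}\leq S_m$ is the group of a simplex, and \eqref{cgroup} holds for
$\G_{[3,m]}$ because it holds in $S_m$. An element of $\G_{[2,j]}\cap\G_{[3,m]}$ lies in
$\langle\tau_2,\ldots,\tau_{j-1}\rangle\times\langle f_3\rangle$. For $j\geq4$, this is
$\G_{[3,j]}$. For $j\leq3$, its two coordinates have the same parity, so again it lies in
$\G_{[3,j]}$. Therefore $\G_{[2,m]}$ is a string C-group. By the retraction, so is $\G_{[1,m]}$.

Finally, killing the vectors in $H_1$ retracts $\rho_0$ in $\G/\langle z\rangle=\tG/Z$. Hence
\[ \G_{[0,j]}\cap\G_{[1,m]}\leq\G_{[1,j]}\langle z\rangle. \]
For $j\geq2$, we have $z=(\rho_1\rho_2)^{20}\in\G_{[1,j]}$. For $j\leq1$, we have
$z\notin\G_{[0,j]}$. Indeed, $\tG_{[0,1]}$ is dihedral of order $8$, and its center is generated
by $\eps_1+\eps_2\notin Z$. In both cases \eqref{cgroup} follows.

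Proposition~\ref{quotient}(b) now gives a chiral $(m+1)$-polytope with regular facets and chiral
vertex-figures. It has at most $|B||H_1||H_2||H_3|/2$ flags, so we may take
$C=|H_1||H_2||H_3|$.
\end{proof}

\subsection{The smallest chiral polytopes in large rank}

Table~\ref{summary} collects Theorems~\ref{main}, \ref{exact} and \ref{all-ranks}.

\begin{table}[h]
\caption{Bounds on $f(n)$ for $n\geq n_0$}\label{summary}
\begin{center}
\begin{tabular}{ccc}
\hline
Rank & lower bound & upper bound\\ \hline
$n\equiv0\pmod4$ & $2^nn!$ & $2^nn!$\\
$n\equiv2\pmod4$ & $2^nn!$ & $C\,2^nn!$\\
$n$ odd & $2^{n-1}(n-1)!$ & $C\,2^{n-1}(n-1)!$\\ \hline
\end{tabular}
\end{center}
\end{table}

Problems 4 and 5 of \cite{cun} concern the finer minima $f_{rr}(n)$, $f_{cr}(n)$ and
$f_{cc}(n)$, whose subscripts record whether the facets and the vertex-figures are regular or
chiral. For large $n$, our results show that $f_{rr}(n)=2^nn!$ when $4$ divides $n$, and that
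$f_{rr}(n)$ has order $2^nn!$ whenever $n$ is even. For large odd $n$, the duals of our examples
show that $f_{cr}(n)$ has order $2^n(n-1)!$, and hence that $f_{rr}(n)>f_{cr}(n)$. Several
questions remain.

\begin{problem}
Find the least $n_0$ for which Theorem~\ref{main} holds. In particular, is $f(8)=2^8\,8!$?
\end{problem}

\begin{problem}
Find the exact value of $f(n)$ for large $n$ not divisible by $4$.
\end{problem}

\begin{problem}
Determine the order of magnitude of $f_{cc}(n)$.
\end{problem}

\end{document}
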